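# Bounded $H^\infty$-calculus for Degenerate Ventcel' and Oblique Derivative Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a strongly elliptic second order operator on a compact manifold with boundary. We study the boundary operator $T=\varphi_1\gamma_1+(\varphi_0-L)\gamma_0$, where $\varphi_1\ge0$ may vanish and $L=\frac12\sum V_j^2+V_0$ is formed from arbitrary real tangential vector fields. Suppose that $\varphi_0$ is large on the set where $\varphi_1$ is flat along these fields. We show that the $L_p$-realization generates a strongly continuous semigroup if and only if it has a bounded $H^\infty$-calculus, and that both are equivalent to a scalar inequality on the boundary. The inequality holds for all $p$ if the data are of finite type or real analytic. For the non-trapping tangential oblique derivative problem, and for elliptic $L$, finite type is also necessary.

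## 1. Introduction

A bounded $H^\infty$-calculus of angle less than $\pi/2$ yields maximal regularity, and with it local solvability of quasilinear parabolic equations. For parameter-elliptic boundary value problems such a calculus exists in great generality [6]. Krietenstein and Schrohe [12] obtained it for the non-elliptic boundary operator $\varphi_0\gamma_0+\varphi_1\gamma_1$ and left for later the case of an additional tangential vector field.

That case is Poincaré's oblique derivative problem. It is the first order instance of the boundary conditions found by Ventcel' [23] for diffusion processes, whose tangential part is a degenerate elliptic operator of second order. In this article we give a necessary and sufficient condition for such problems to have a bounded $H^\infty$-calculus. The condition can fail: a single zero of infinite order of $\varphi_1$ may destroy the semigroup on every $L_p$, even when the Lopatinskii–Shapiro condition holds.

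Throughout, $X$ is a compact smooth Riemannian manifold of dimension $n\ge2$ with boundary $Y$. In local coordinates
$$A=\sum a^{kl}D_kD_l+\sum b^kD_k+c^0,$$
with real $a^{kl}\in C^\tau$ for some $\tau>0$ and $b^k,c^0\in L_\infty$. The principal symbol lies between $|\xi|^2/M$ and $M|\xi|^2$. We call $A$ smooth if all its coefficients are smooth. With $\gamma_0$ the trace and $\gamma_1$ the exterior normal derivative, let
$$T=\varphi_1\gamma_1+(\varphi_0-L)\gamma_0,\qquad L=\tfrac12\sum_{j=1}^rV_j^2+V_0 .\tag{1.1}$$
Here $V_0,\dots,V_r$ are smooth real vector fields on $Y$, the functions $\varphi_0,\varphi_1\in C^\infty(Y)$ are real, and $\varphi_1\ge0$. The choice $r=0$ gives the oblique derivative problem, and $L=0$ gives the problem in [12].

For smooth $A$ the realization $A_T$ in $L_p(X)$, $1<p<\infty$, has the maximal domain
$$\mathcal D(A_T)=\{u\in L_p(X): Au\in L_p(X),\ Tu=0\}.$$
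For non-smooth $A$ we set $\mathcal D(A_T)=H^2_p(X)\cap\ker T$. We write $q$ for the conjugate exponent of $p$ and $*$ for transposition with respect to the Riemannian measures.

### Bounded $H^\infty$-calculus

Let $\Sigma_\theta=\{|\arg\lambda|\le\theta\}\cup\{0\}$. Let $B$ be densely defined and invertible, with $\lambda(B-\lambda)^{-1}$ bounded outside $\Sigma_\theta$. We say that $B$ has a bounded $H^\infty$-calculus of angle $\theta$ if, whenever $\theta<\theta'<\vartheta<\pi$,
$$\Big\|\int_{\partial\Sigma_{\theta'}}f(\lambda)(B-\lambda)^{-1}\,d\lambda\Big\|\le C\|f\|_\infty$$
for all bounded holomorphic $f$ in the interior of $\Sigma_\vartheta$ with power decay at $0$ and $\infty$.

### Main results

**Definition 1.1.** Let $\mathcal I\subset C^\infty(Y)$ be the ideal generated by $\varphi_1$ and all derivatives $V_{j_1}\cdots V_{j_k}\varphi_1$, $0\le j_i\le r$. Let $Z$ be its zero set. We call $T$ *of finite type* if $Z=\emptyset$. We say that $(S_p)$ holds if there is a constant $C$ with
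$$\|\rho\varphi_1\psi\|_{q}\le C\big(\|(\rho\varphi_1-L^*)\psi\|_{q}+\|\psi\|_{q}\big)\quad\text{for all }\rho\ge0,\ \psi\in C^\infty(Y).\tag{$S_p$}$$

This condition involves neither $A$ nor $\varphi_0$.

**Theorem 1.2.** *Let $1<p<\infty$ and $0<\theta<\pi/2$. There is a constant $\beta$, depending only on $X,M,p,\theta$ and $V_0,\dots,V_r$, with the following property. If $A$ is smooth and $\varphi_0\ge\beta$ on $Z$, then these statements are equivalent:*

1. *$-A_T$ generates a strongly continuous semigroup on $L_p(X)$.*
2. *For some $\nu\ge 0$, $A_T+\nu$ has a bounded $H^\infty$-calculus of angle $\theta$ on $L_p(X)$.*
3. *$(S_p)$ holds.*

*In this case $\mathcal D(A_T)\subset H^2_p(X)$. Moreover, for $\lambda\notin\Sigma_\theta$ with $\mu=|\lambda|^{1/2}$ large and $u\in\mathcal D(A_T)$,*
$$\|u\|_{2,\mu}:=\mu^2\|u\|_p+\mu\|\nabla u\|_p+\|u\|_{H^2_p}\le C\|(A-\lambda)u\|_p.\tag{1.2}$$
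*The implication (1)⇒(3) needs no assumption on $\varphi_0$. That (3) implies (2) and (1.2) remains true for non-smooth $A$.*

Analyticity of the semigroup and maximal regularity lie between (2) and (1), so they too are equivalent to $(S_p)$. The next two theorems decide when $(S_p)$ holds.

**Theorem 1.3.** *If $\mathcal I$ is finitely generated, then $(S_p)$ holds for all $1<p<\infty$. This applies if $T$ is of finite type, if $Y$, $\varphi_1$ and the $V_j$ are real analytic, or if $L=0$.*

Thus every problem of finite type has, after a shift, a bounded $H^\infty$-calculus of arbitrarily small angle on every $L_p(X)$, whatever $\varphi_0$ is.

**Theorem 1.4.** *Let $A$ be smooth and $\varphi_0$ arbitrary. Assume one of the following:*

- *(a) $r=0$, and no complete integral curve of $V_0$ lies in $\{\varphi_1=0\}$;*
- *(b) $L$ is elliptic, and $\varphi_1$ does not vanish identically on any component of $Y$.*

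*If $T$ is of finite type, then (1), (2) and (1.2) hold for all $p$ and $\theta$. Otherwise there is no $p\in(1,\infty)$ for which $-A_T$ generates a strongly continuous semigroup on $L_p(X)$.*

In general $(S_p)$ does depend on $p$, and positivity of $\varphi_0$ on $Z$ cannot replace the bound $\varphi_0\ge\beta$; see Examples 6.1 and 6.2. In the supremum norm no analogue of $(S_p)$ is needed.

**Theorem 1.5.** *Let $A$ be smooth and $0<\theta<\pi/2$. Assume that $\varphi_0\ge\beta$ on $Z$, with $\beta$ depending only on $X,M,\theta$ and the $V_j$, or that we are in case (a) of Theorem 1.4. Then, for large $\lambda\notin\Sigma_\theta$ and $f\in L_\infty(X)$, the problem $(A-\lambda)u=f$, $Tu=0$ has a unique solution $u\in C(X)$, and $|\lambda|\|u\|_\infty\le C\|f\|_\infty$.*

Finally, we record a quasilinear application.

**Theorem 1.6.** *Let $T$ be of finite type, $1<p,\ell<\infty$, $n/p+2/\ell<1$ and $m>0$. Let $v_0\in H^2_p(X)$ be strictly positive. Then, for some $t_0>0$, the porous medium equation $\dot v=\Delta v^m$, $Tv=Tv_0$, $v(0)=v_0$ has a unique solution in $L_\ell(0,t_0;H^2_p(X))\cap W^1_\ell(0,t_0;L_p(X))$.*

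### Relation to previous work

If $L=0$ and $\varphi_0>0$ on $\{\varphi_1=0\}$, multiplication of $T$ by a constant gives $\varphi_0\ge\beta$ on $Z$. Hence Theorems 1.2 and 1.3 contain the $H^\infty$-calculus of [12] for compact $X$. We do not treat non-compact manifolds, or boundary conditions with viscosity or jump terms.

For the tangential oblique derivative problem see Egorov and Kondrat'ev [8]. Guan and Sawyer [11] studied its regularity without spectral parameter and related the gain of two derivatives to weight conditions along the integral curves. For $r=0$, $(S_p)$ is a condition of this kind. The result closest to ours is due to Taira [21]. For $r=0$ and tangency of finite order he obtained analytic semigroups in $L_p$ and in the uniform topology. We add the $H^\infty$-calculus, show that finite order is necessary in $L_p$, and show that it is unnecessary for the uniform resolvent estimate.

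For second order $L$, Feller semigroups were constructed by Bony, Courrège and Priouret [3] and by Taira [20]. Cattiaux [4] studied degenerate boundary problems by stochastic calculus. We know of no earlier $H^\infty$-calculus, or criterion for generation in $L_p$, with degenerate $L$ and vanishing $\varphi_1$. Inequalities like $(S_p)$ are well known for Schrödinger operators $-\Delta+V$; see [18], [2].

Several ingredients are borrowed. The reduction to the boundary, and the observation that the factor $\varphi_1$ restores the order lost by the inverse, are as in [12]. Symbols of the form $\exp(-\int\cdots)$ were used by Treves [22]; see also [13, Chapter 7]. Removing $L$ by a random change of variables is the method of stochastic characteristics [14]. The proof of Theorem 1.3 adapts an argument from the probabilistic proof of Hörmander's theorem [15], [16].

### Outline of the paper

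Let $\Pi_\lambda$ be the Dirichlet-to-Neumann operator of $A-\lambda$. We have to invert
$$S_\lambda=\varphi_1\Pi_\lambda+\varphi_0-L,$$
which need not be hypoelliptic. The stochastic flow of $L$ turns this into a degenerate parabolic equation along each path. Averaging the pathwise parametrices gives a parametrix for $S_\lambda$, and its dyadic pieces are dominated by the positive operators that $(S_p)$ controls.

Section 2 provides the tools and Section 3 constructs the resolvent. Sections 4 and 5 prove Theorem 1.2. Section 6 treats the condition $(S_p)$, and Section 7 the porous medium equation.

## 2. A Calculus along the Boundary Flow

Constants $C_M,c_M>0$ depend only on $X,M,p,\theta$. Constants $C_T$ may also depend on $T$. Constants $C,c$ may depend on $A$ as well. None of them depends on $\lambda$, on time, or on the sample path.

### The flow

Let $\Phi_t$ be the flow of diffeomorphisms of $Y$ defined by
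$$d\Phi_t=\sum_{j\ge1}V_j(\Phi_t)\circ dW^j_t+V_0(\Phi_t)\,dt,\qquad \Phi_0=\mathrm{id}.$$
It is almost surely continuous in $t$ in the $C^\infty$ topology [14, Chapter 4]. For $r=0$ it is deterministic. With $J_t\phi=\phi\circ\Phi_t$, Itô's formula reads
$$dJ_t\phi=J_tL\phi\,dt+\sum_{j\ge1}J_tV_j\phi\,dW^j_t.\tag{2.1}$$

Our estimates use only a finite number of derivatives of the flow, determined by $n$. Fix a larger number $N$. Choose a closed $C^N$-neighbourhood $\mathcal U$ of the identity whose elements and their inverses are $2$-Lipschitz, bounded in $C^N$, and have Jacobians in $[1/2,2]$. Let $\sigma$ be the minimum of $1$ and the first time at which $\Phi_t$ reaches $\partial\mathcal U$. Then $\sigma>0$ almost surely, and the law of $\sigma$ depends only on the $V_j$. Put
$$b_t=J_t\varphi_0,\qquad f_t=J_t\varphi_1,\qquad m_t=\int_0^tf_{t'}\,dt'.$$
As $\varphi_1\ge0$, we have $|\nabla\varphi_1|\le C_T\varphi_1^{1/2}$. Hence
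$$|\nabla f_t|\le C_Tf_t^{1/2},\qquad |\nabla m_t|\le C_Tm_t^{1/2}\qquad(t\le\sigma).\tag{2.2}$$

### The scalar problem

We have $L^*=\tilde L+c_*$, where $c_*$ is a smooth function and
$$\tilde L=\tfrac12\sum_{j\ge1} V_j^2-V_0+\sum_{j\ge1}(\operatorname{div}V_j)V_j .$$
Fix $\omega\ge1+\max|c_*|$ with $\mathbb Ee^{-\omega\sigma}\le1/4$, and set $H_\rho=\omega+\rho\varphi_1-L$. By the Feynman–Kac formula, $H_\rho$ and $H_\rho^*$ have positive inverses of norm at most $1$ on all $L_p(Y)$. The associated semigroups preserve $C^\infty(Y)$, which is therefore a core for $p<\infty$. Define
$$E_\rho=\mathbb E\int_0^\sigma e^{-\omega t-\rho m_t}J_t\,dt,\qquad E'_\rho=\mathbb E\big[e^{-\omega\sigma-\rho m_\sigma}J_\sigma\big].$$
Then $\|E'_\rho\|\le1/2$ on $L_p(Y)$, and (2.1) gives
$$E_\rho H_\rho=I-E'_\rho.\tag{2.3}$$
Let $\mathcal N_p(\rho)$ be the norm on $L_p(Y)$ of the positive operator
$$\rho E_\rho\varphi_1=\mathbb E\int_0^\sigma\rho f_te^{-\omega t-\rho m_t}J_t\,dt.\tag{2.4}$$
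Since $\dot m_t=f_t$, we have $\mathcal N_\infty(\rho)\le1$. Likewise $\rho H_\rho^{-1}\varphi_1$ is a contraction on $L_\infty(Y)$.

**Lemma 2.1.** *For $1<p<\infty$, each of the following is equivalent to $(S_p)$:*
$$\sup_\rho\|\rho H_\rho^{-1}\varphi_1\|_{\mathcal L(L_p)}<\infty,\qquad\qquad\sup_\rho\mathcal N_p(\rho)<\infty .$$
*The condition is preserved if $p$ is increased, or if $\varphi_1$ is multiplied by a positive smooth function.*

*Proof.* Since $\|\psi\|_q\le\|H_\rho^*\psi\|_q$, condition $(S_p)$ is equivalent to
$$\|\rho\varphi_1\psi\|_q\le C\|H_\rho^*\psi\|_q.\tag{2.5}$$
By duality this is the first bound. By (2.3), $E_\rho=(I-E_\rho')H_\rho^{-1}$, so the two bounds are equivalent. The last assertions follow by interpolation and by comparing the kernels in (2.4). ∎

**Lemma 2.2.** *If $\varphi_0\ge\beta$ on $Z$ and $1\le q<\infty$, then*
$$\limsup_{\rho\to\infty}\ \sup_{y\in Y}\ \mathbb E\exp\Big(-q\int_0^\sigma(b_t+\rho f_t)(y)\,dt\Big)\le\mathbb Ee^{-q\beta\sigma}.$$

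*Proof.* The expectations are continuous in $y$ and decrease in $\rho$. By compactness it suffices to bound their limit for fixed $y$. Only the event $\{m_\sigma(y)=0\}$ contributes to this limit.

Suppose that $g\in C^\infty(Y)$ and that $g(\Phi_ty)=0$ for all $t\le\sigma$ on this event. Taking quadratic variations in (2.1), we see that $V_1g,\dots,V_rg$ have the same property almost surely. Then so does $Lg$. Starting with $g=\varphi_1$, induction shows that $\Phi_ty\in Z$ for $t\le\sigma$, almost surely on the event. There $b_t(y)\ge\beta$. ∎

### Averages of pseudodifferential operators

Fix a finite atlas of $Y$, a subordinate partition of unity $\chi_i$, and cut-off functions $\tilde\chi_i$ equal to $1$ near $\operatorname{supp}\chi_i$. For $\mu\ge1$ let $\rho_j=2^j\mu$. Let $P_j$, $j\ge0$, be a Littlewood–Paley decomposition on $\mathbb R^{n-1}$ in which $P_0$ lives on $|\eta|\le2\mu$ and $P_j$ on $|\eta|\sim\rho_j$ for $j\ge1$. We equip $B^s_p=B^s_{p,p}(Y)$ with the parameter-dependent norm
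$$|\phi|_s=\big\|\big(\rho_j^s\|P_j\chi_i\phi\|_p\big)_{i,j}\big\|_{\ell_p}.$$

In symbol estimates $\rho$ stands for $(|\eta|^2+\mu^2)^{1/2}$. We write $g\in S^m_{1,\delta}$ if
$$|\partial_\eta^\alpha\partial_y^{\alpha'}g|\le C\rho^{m-|\alpha|+\delta|\alpha'|}$$
uniformly in all parameters. For $\delta=0$ and $\delta=1/2$ the usual calculus [13] applies uniformly in $\mu$. An operator is *negligible* if its kernel is $O(\mu^{-N'})$ in $C^{N'}$. Here $N'$ is a large number depending on $n$, and $N$ is chosen after $N'$.

**Lemma 2.3.** *Let $1<p\le\infty$ and $l\in\{0,1\}$. On a measure space of total mass at most $1$, consider measurable families $\Phi_z\in\mathcal U$ and*
$$G_z=\sum_i\chi_i\operatorname{op}(g^i_z)\tilde\chi_i+\text{negligible},\qquad g_z^i\in S^0_{1,1/2}.$$
*Suppose that $w_z(y,\rho)\ge0$ is nonincreasing in $\rho$ and that*
$$|\partial_\eta^\alpha g_z^i(y,\eta)|\le\rho^{-|\alpha|}w_z(y,\rho)\qquad(|\alpha|\le n),$$
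$$\Big\|\int w_z(\cdot,\rho)\,h\circ\Phi_z\,dz\Big\|_p\le\Lambda\rho^{-l}\|h\|_p\qquad(\rho\ge\mu,\ h\in L_p(Y)).$$
*Then $\mathcal G\phi=\int G_z(\phi\circ\Phi_z)\,dz$ satisfies*
$$|\mathcal G\phi|_s\le(C_M\Lambda+C/\mu)\,|\phi|_{s-l}\qquad(|s|\le n+3).$$

*Proof.* Write $\phi=\sum_k\phi_k$ with $\phi_k=\sum_i\tilde\chi_iP_k\chi_i\phi$, and put $c_k=\sum_i\|P_k\chi_i\phi\|_p$. We estimate $P_j\chi_{i'}\mathcal G\phi_k$.

Let $\tilde\psi_j(\eta)$ be a cut-off to the region $2^{-k_0}\le\rho/\rho_j\le2^{k_0}$, where $k_0$ is large and depends only on the atlas. By the symbolic calculus we may replace $g_z^i$ by $g_z^i\tilde\psi_j$. The error is at most $C(\rho_j\rho_k)^{-2n-10}c_k$ in $L_p$. If $|j-k|>2k_0$, the remaining term obeys the same bound. Indeed, $\Phi_z$ is bi-Lipschitz, so the phase in $\tilde\psi_j(D)\tilde\chi_i(\phi_k\circ\Phi_z)$ is non-stationary and we can integrate by parts.

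Now let $|j-k|\le2k_0$, and put $\rho'_j=\max(\mu,2^{-k_0}\rho_j)$. Integrating by parts $n$ times in $\eta$ bounds the kernel of $\operatorname{op}(g^i_z\tilde\psi_j)$ by
$$C_M\,w_z(y,\rho_j')\,\rho_j^{n-1}(1+\rho_j|y-y'|)^{-n}.$$
A change of variables gives
$$|\operatorname{op}(g^i_z\tilde\psi_j)\tilde\chi_i(\phi_k\circ\Phi_z)|\le C_M\,w_z(\cdot,\rho_j')\,h\circ\Phi_z,$$
where
$$h(y)=\int_Y\rho_j^{n-1}\big(1+\rho_j\operatorname{dist}(y,y')\big)^{-n}|\phi_k(y')|\,dy'.$$
The function $h$ does not depend on $z$, and $\|h\|_p\le C_Mc_k$. After integration in $z$ this term is therefore at most $C_M\Lambda\rho_j^{-l}c_k$ in $L_p$. Summation in $j$ and $k$ proves the lemma. ∎

## 3. The Resolvent

From now on $\lambda\notin\Sigma_\theta$, and $\mu=|\lambda|^{1/2}$ is large.

### The Dirichlet problem

We use the following standard facts; see [1], [7], [10], [17]. Let $1<p<\infty$. The map $(A-\lambda,\gamma_0):H^2_p(X)\to L_p(X)\oplus B_p^{2-1/p}$ is invertible. Its inverse $(R^D_\lambda,K_\lambda)$ and the trace $\gamma_1$ satisfy
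$$\|R^D_\lambda f\|_{2,\mu}\le C\|f\|_p,\quad\|K_\lambda\phi\|_{2,\mu}\le C|\phi|_{2-1/p},\quad|\gamma_1u|_{1-1/p}\le C_M\|u\|_{2,\mu}.\tag{3.1}$$

In the rest of this section $A$ is smooth. If $u$ and $Au$ lie in $L_p(X)$, then $\gamma_ju\in B_p^{-j-1/p}$ and $u=R^D_\lambda(A-\lambda)u+K_\lambda\gamma_0u$. For such $u$ and for $v\in H^2_q(X)$, Green's formula reads
$$\langle Au,v\rangle-\langle u,A^*v\rangle=-\langle\gamma_1u,a\gamma_0v\rangle+\langle\gamma_0u,a\gamma_1v+D\gamma_0v\rangle.\tag{3.2}$$
Here $a=a^{nn}|_Y>0$ in boundary normal coordinates, and $D$ is a tangential operator of order at most one.

The operator $\Pi_\lambda=\gamma_1K_\lambda$ is pseudodifferential with negligible off-diagonal part. Its local symbols lie in $\kappa+S^0_{1,0}$, where $\xi_n=i\kappa$ is the root of the principal symbol of $A-\lambda$ with $\operatorname{Re}\kappa>0$. We have $\kappa\in S^1_{1,0}$, and the quadratic formula gives
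$$\operatorname{Re}\kappa\ge c_M\rho,\qquad|\partial^\alpha_\eta\kappa|\le C_M\rho^{1-|\alpha|}.\tag{3.3}$$

### The parametrix on the boundary

Recall that $S_\lambda=TK_\lambda=\varphi_1\Pi_\lambda+\varphi_0-L$.

**Proposition 3.1.** *Let $1<p\le\infty$. There is a constant $\beta$, depending only on $X,M,p,\theta$ and the $V_j$, with the following property. Suppose that $\varphi_0\ge\beta$ on $Z$ and $\sup_\rho\mathcal N_p(\rho)<\infty$. Then, for large $\mu$, the equation $S_\lambda\phi=h$ has a unique solution $\phi=S_\lambda^{-1}h\in B^{-n}_p$ for each $h\in B^{-n}_p$, and*
$$|S_\lambda^{-1}\varphi_1g|_s\le C_T|g|_{s-1},\qquad-1\le s\le2.\tag{3.4}$$

*Proof.* **Step 1: The pathwise parametrix.** For $t\le\sigma$ write
$$J_t(\varphi_0+\varphi_1\Pi_\lambda)J_t^{-1}=b_t+f_t\Pi_t.$$
The local symbol $\pi_t$ of $\Pi_t$ lies in $\kappa_t+S^0_{1,0}$. Here $\kappa_t$ is the pull-back of $\kappa$ under $\Phi_t$, and it again satisfies (3.3). Set
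$$e_t=\exp\Big(-\int_0^t(b_{t'}+f_{t'}\kappa_{t'})\,dt'\Big),\qquad U_t=\sum_i\chi_i\operatorname{op}(e_t)\tilde\chi_i.$$
Then $U_0=I$, and (3.3) yields
$$|\partial_\eta^\alpha e_t|\le C_M\rho^{-|\alpha|}\exp\Big(-\int_0^tb_{t'}\,dt'-c_M\rho m_t\Big).\tag{3.5}$$
By (2.2), the derivative $\partial_\eta^\alpha\partial_y^{\alpha'}$ of the exponent of $e_t$ is $O(\rho^{-|\alpha|+|\alpha'|/2}(1+\rho m_t))$. For $|\alpha'|=1$ this uses $\rho m_t^{1/2}=\rho^{1/2}(\rho m_t)^{1/2}$. For $|\alpha'|\ge2$ it is immediate. Hence $e_t\in S^0_{1,1/2}$.

Consider the error $F_t=\dot U_t+U_t(b_t+f_t\Pi_t)$. The right factor has symbol in $S^1_{1,0}$, so each successive term of the composition formula gains a full power of $\rho$. The local symbol of $F_t$ is therefore
$$e_tf_t(\pi_t-\kappa_t)+\partial_\eta e_t\cdot D_y(b_t+f_t\pi_t)\quad\text{mod }S^{-1}_{1,1/2}.$$
By (2.2) and (3.5), it satisfies the symbol hypotheses of Lemma 2.3 with the weight
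$$w=C\big(f_t^{1/2}e^{-c_M\rho m_t}+\rho^{-1}\big)\le C\rho^{-1/2}\big(\rho f_te^{-c_M\rho m_t}+1\big).\tag{3.6}$$
In the same way, $U_tf_t$ has the symbol $e_tf_t+\partial_\eta e_t\cdot D_yf_t$ modulo $S^{-2}_{1,1/2}$. For large $\mu$ it admits the weight
$$w=C_T\big(f_te^{-c_M\rho m_t}+\rho^{-1}\big).\tag{3.7}$$

**Step 2: Averaging.** The family $U_t$ is adapted, and it is $C^1$ in $t$ with values in $\mathcal L(H^2(Y),L_2(Y))$. For smooth $\phi$, (2.1) gives
$$d(U_tJ_t\phi)=(F_tJ_t\phi-U_tJ_tS_\lambda\phi)\,dt+\sum_{j\ge1}U_tJ_tV_j\phi\,dW_t^j.$$
The integrands are bounded for $t\le\sigma$. Taking expectations, we obtain
$$\mathcal PS_\lambda=I-\mathcal R,\qquad\mathcal R=\mathcal R_1-\mathcal R_2,\tag{3.8}$$
where
$$\mathcal P=\mathbb E\int_0^\sigma U_tJ_t\,dt,\qquad\mathcal R_1=\mathbb E[U_\sigma J_\sigma],\qquad\mathcal R_2=\mathbb E\int_0^\sigma F_tJ_t\,dt.$$

We apply Lemma 2.3 for $|s|\le n+3$.

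- By (3.5), $\mathcal P$ is bounded on $B^s_p$.
- By (3.6), (2.4) and the bound on $\mathcal N_p$, we have $|\mathcal R_2\phi|_s\le C\mu^{-1/2}|\phi|_s$.
- Since $J_t\varphi_1=f_tJ_t$, the weight (3.7) gives $|\mathcal P\varphi_1g|_s\le C_T|g|_{s-1}$ for large $\mu$.

For $\mathcal R_1$ we use the weight $w$ from (3.5) at $t=\sigma$. By Hölder's inequality,
$$\|\mathbb E[wJ_\sigma h]\|_p\le2\sup_y(\mathbb Ew^q)^{1/q}\,\|h\|_p.$$
Lemmas 2.2 and 2.3 then bound the norm of $\mathcal R_1$ on $B^s_p$ by $C_M(\mathbb Ee^{-q\beta\sigma})^{1/q}+o(1)$ as $\mu\to\infty$. Choose $\beta$ so that the first term is at most $1/4$. Then $\|\mathcal R\|\le1/2$ on all these spaces for large $\mu$.

By approximation, (3.8) extends to $B^{-n}_p$. Hence a solution $\phi\in B_p^{-n}$ of $S_\lambda\phi=h$ must equal $(I-\mathcal R)^{-1}\mathcal Ph$. This gives uniqueness and (3.4). It also shows that $|\phi|_s\le C|h|_s$ for $|s|\le n$.

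**Step 3: Existence.** Replacing $\varphi_0$ by $\varphi_0+\omega'$ with $\omega'\ge0$ multiplies $U_t$ and $F_t$ by $e^{-\omega't}$. So Step 2 applies to $S_\lambda+\omega'$, uniformly in $\omega'$.

Fix $\lambda$. Integration by parts in $L$ and the sharp Gårding inequality for $\varphi_1\Pi_\lambda$ give
$$\operatorname{Re}((S_\lambda+\omega')\psi,\psi)_{L_2}\ge\|\psi\|_2^2$$
for smooth $\psi$, if $\omega'$ is large. By the Hahn–Banach theorem, each $h\in B^n_p\subset L_2$ then equals $(S_\lambda+\omega')\phi$ for some $\phi\in L_2\subset B_p^{-n}$. By Step 2, $\phi\in B^n_p$.

The maximal realizations of $S_\lambda+\omega'$ in $B_p^n$, $\omega'\ge0$, are uniformly bounded below, and one of them is surjective. By the method of continuity all of them are. Thus $S_\lambda(I-\mathcal R)^{-1}\mathcal Ph=h$ for smooth $h$, and by approximation for all $h\in B_p^{-n}$. ∎

### Resolvent estimates

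Let $1<p<\infty$, and assume $(S_p)$ and $\varphi_0\ge\beta$ on $Z$. For $u=R^D_\lambda f+K_\lambda\phi$ we have $Tu=\varphi_1\gamma_1R^D_\lambda f+S_\lambda\phi$. By Lemma 2.1 and Proposition 3.1, $A_T-\lambda$ is invertible, with inverse
$$R_\lambda=R_\lambda^D-K_\lambda S_\lambda^{-1}\varphi_1\gamma_1R^D_\lambda.\tag{3.9}$$
Now (3.1) and (3.4) with $s=2-1/p$ give $\mathcal D(A_T)\subset H^2_p(X)$ and (1.2). The constant in (1.2) depends only on $C_T$ and the constants in (3.1).

*Proof of Theorem 1.5.* As $\mathcal N_\infty\le1$, Proposition 3.1 applies with $p=\infty$ if $\varphi_0\ge\beta$ on $Z$. It gives uniqueness and formula (3.9).

By Stewart's estimate [19],
$$\mu^2\|R^D_\lambda f\|_\infty+\mu\|\nabla R^D_\lambda f\|_\infty\le C\|f\|_\infty .$$
Hence $|\gamma_1R^D_\lambda f|_{-1/2}\le C\mu^{-3/2}\|f\|_\infty$. The restrictions of $K_\lambda$ to the hypersurfaces parallel to $Y$ form a bounded family of operators with symbols in $S^0_{1,0}$, and $K_\lambda$ is negligible away from $Y$; see [10]. Summing dyadic pieces shows that $K_\lambda$ maps $B^{1/2}_\infty$ into $C(X)$, with $\|K_\lambda\phi\|_\infty\le C\mu^{-1/2}|\phi|_{1/2}$. The estimate now follows from (3.4) with $s=1/2$.

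In case (a), no forward orbit lies in $\{\varphi_1=0\}$, since its limit set would contain a complete orbit. By compactness there is $t_0$ with $m_{t_0}>0$ on $Y$. The function $g=\int_0^{t_0}(1-t/t_0)f_t\,dt$ satisfies
$$V_0g=m_{t_0}/t_0-\varphi_1,$$
which is positive on $Z$. Extend $g$ to $X$ with $\gamma_1g=0$. Conjugation by $e^{kg}$ preserves the principal part of $A$ and replaces $\varphi_0$ by $\varphi_0+kV_0g$. For large $k$ this exceeds $\beta$ on $Z$. ∎

## 4. Bounded $H^\infty$-calculus

In this section we prove (3)⇒(2) in Theorem 1.2. The converse direction is treated in Section 5, and (2)⇒(1) is standard. We assume $(S_p)$ and $\varphi_0\ge\beta$ on $Z$, where $\beta$ is the constant of Proposition 3.1 for the ellipticity bound $2M$.

Let $x_n$ be a smooth boundary defining function that equals the distance to $Y$ near $Y$. Let $1_h$ be the indicator function of $\{x_n<h\}$. Put $\zeta_h=\zeta(x_n/h)$, where $\zeta$ is smooth, vanishes on $[0,1/2]$ and equals $1$ on $[1,\infty)$. The trace inequality and the product rule give
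$$\|1_hu\|_p\le C\mu^{-2}(h\mu)^{1/p}\|u\|_{2,\mu}\qquad(h\mu\le1),\tag{4.1}$$
$$\|[A,\zeta_h]u\|_p\le C\big(h^{-1}\|\nabla u\|_p+h^{-2}\|u\|_p\big)\qquad(h\le\max x_n).\tag{4.2}$$

### Smooth coefficients

**Lemma 4.1.** *If $A$ is smooth, then $\|R_\lambda1_h\|\le C\mu^{-2}(h\mu)^{1/q}$ for $h\mu\le1$.*

*Proof.* Let $\tilde R^D_\lambda$ and $\tilde K_\lambda$ be the solution operators of the Dirichlet problem for $A^*$ in $L_q$. By (3.2),
$$(R^D_\lambda)^*=\tilde R^D_\lambda,\qquad(\gamma_1R^D_\lambda)^*=-\tilde K_\lambda a^{-1},\qquad K_\lambda^*=-a\gamma_1\tilde R^D_\lambda.$$
Dualizing (3.1) and (4.1), we obtain $\|K_\lambda\phi\|_p\le C|\phi|_{-1/p}$ and
$$\|R^D_\lambda1_hf\|_p+|\gamma_1R^D_\lambda1_hf|_{-1-1/p}\le C\mu^{-2}(h\mu)^{1/q}\|f\|_p.$$
Now use (3.9) and (3.4) with $s=-1/p$. ∎

### Non-smooth coefficients

**Proposition 4.2.** *For general $A$ and large $\mu$, the resolvent $R_\lambda=(A_T-\lambda)^{-1}$ exists, (1.2) holds, and*
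$$\|R_\lambda1_h\|\le C\mu^{-2}(1+|\log h\mu|)^{-4}\qquad(h\mu\le1).\tag{4.3}$$

*Proof.* Let $A'$ be a smooth operator whose principal coefficients are within $\varepsilon$ of those of $A$. For $\mu\ge\mu_0(A')$,
$$\|(A-A')u\|_p\le C_M\varepsilon\|u\|_{2,\mu}.$$
If $\varepsilon$ is small, (3.1) therefore holds for $A'$ with constants independent of $A'$. By the remark after (3.9), the same is true of (1.2) for the resolvent $R'_\lambda$ of $A'_T$. Only the lower bound for $\mu$ depends on $A'$.

Put $\delta=1/(8q)$. We can thus fix $A'$ so that $B_\lambda=(A-A')R'_\lambda$ has norm at most $\delta^4/2$ on $L_p(X)$. Then $R_\lambda=R'_\lambda(I+B_\lambda)^{-1}$ exists and satisfies (1.2). Moreover,
$$R_\lambda=R'_\lambda-R_\lambda B_\lambda.\tag{4.4}$$

For $0<x\le1$ let $\Gamma(x)=\sup_\lambda\mu^2\|R_\lambda1_{x/\mu}\|$. This is a bounded function. Let $x$ be so small that $x\le x^\delta/2$, and let $f=1_{x/\mu}f$ with $\|f\|_p=1$. For $v=R'_\lambda f$, Lemma 4.1 and interpolation with (1.2) give
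$$\mu^2\|v\|_p+\mu\|\nabla v\|_p\le Cx^{1/(2q)}.$$
With $h=x^\delta/\mu$ we have $\zeta_hf=0$, so $\zeta_hv=R'_\lambda[A',\zeta_h]v$. By (4.2),
$$\|\zeta_hv\|_{2,\mu}\le Cx^{-2\delta+1/(2q)}=Cx^{1/(4q)}.$$
Hence $\|(1-1_h)B_\lambda f\|_p\le Cx^{1/(4q)}$. Splitting $B_\lambda f$ in (4.4) accordingly, we find
$$\Gamma(x)\le Cx^{1/(4q)}+\tfrac12\delta^4\,\Gamma(x^\delta).$$
So $\tilde\Gamma(x)=(1+|\log x|)^4\Gamma(x)$ satisfies $\tilde\Gamma(x)\le C+\frac12\tilde\Gamma(x^\delta)$ for small $x$. By iteration $\tilde\Gamma$ is bounded, which is (4.3). ∎

### Estimate of the Dunford integral

After a shift, the Dirichlet realization of $A$ has a bounded $H^\infty$-calculus of any positive angle [6], [12]. It remains to treat $G_\lambda=R_\lambda-R^D_\lambda$.

For $h\mu\le1$ we have (4.1) and (4.3). The latter also holds for $R_\lambda^D$, which corresponds to $T$ a large constant multiple of $\gamma_0$. For $h\mu\ge1$ we claim that
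$$\|(1-1_h)G_\lambda\|+\|G_\lambda(1-1_h)\|\le C\mu^{-2}(h\mu)^{-1}.\tag{4.5}$$
Indeed, $u=G_\lambda f$ solves $(A-\lambda)u=0$, so $\zeta_hu=R^D_\lambda[A,\zeta_h]u$. With (4.2) this bounds the first term. For the second, let $f=(1-1_h)f$ and $u=R^D_\lambda f$. Then
$$f=(A-\lambda)\zeta_hu-[A,\zeta_h]u.$$
The function $\zeta_hu$ belongs to both domains, so $G_\lambda f=-G_\lambda[A,\zeta_h]u$. Again (4.2) applies.

Let $\Theta_j$ be the indicator function of $\{2^{-j-1}\le x_n<2^{-j}\}$, and put $k(x)=(1+|\log x|)^{-2}$. By (4.1), (4.3) and (4.5),
$$\|\Theta_jG_\lambda\|+\|G_\lambda\Theta_j\|\le C\mu^{-2}k(2^{-j}\mu)^2.$$
Taking a geometric mean gives
$$\|\Theta_iG_\lambda\Theta_j\|\le C\mu^{-2}k(2^{-i}\mu)\,k(2^{-j}\mu).$$
Choose $\nu$ so large that all these estimates hold at $\lambda-\nu$ for every $\lambda\notin\Sigma_\theta$. Since $|\lambda-\nu|\sim|\lambda|+\nu$,
$$\Big\|\Theta_i\int_{\partial\Sigma_{\theta'}}f(\lambda)G_{\lambda-\nu}\,d\lambda\;\Theta_j\Big\|\le C\|f\|_\infty\int_0^\infty k(2^{-i}\mu)k(2^{-j}\mu)\frac{d\mu}\mu\le\frac{C\|f\|_\infty}{(1+|i-j|)^2}.$$
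The space $L_p(X)$ is the $\ell_p$-sum of the spaces $\Theta_jL_p(X)$. Young's inequality therefore bounds the whole integral by $C\|f\|_\infty$. This proves (2). ∎

## 5. Necessity of the Boundary Inequality

We prove (1)⇒(3) in Theorem 1.2, for smooth $A$ and arbitrary $\varphi_0$. We only use the following consequence of (1): for large real $\mu$, each $f\in L_p(X)$ equals $(A+\mu^2)u$ for some $u\in\mathcal D(A_T)$ with $\mu^2\|u\|_p\le C\|f\|_p$.

Put $k=a^{-1/2}$ and $\varphi=k\varphi_1$. By Lemma 2.1 it suffices to prove $(S_p)$ for $\varphi$. In this section $f_t,m_t,E_\rho,E_\rho'$ and $\mathcal N_p$ are formed with $\varphi$ in place of $\varphi_1$. For functions on $Y$ write
$$\|g\|_{(2)}=\sum_{l\le2}\mu^{-l}\|\nabla^lg\|_q.$$

**Step 1: An inequality on the boundary.** We claim that, for $\psi\in C^5(Y)$ and large $\mu$,
$$\mu\|\varphi\psi\|_q\le C\|(\mu\varphi+\varphi_0-L^*)\psi\|_{(2)}+C\|\nabla(\varphi\psi)\|_{(2)}.\tag{5.1}$$
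Define $g=\varphi_1\psi/a$ and $w=a^{-1}\big((\mu\varphi+\varphi_0-L^*)\psi+Dg\big)$, and let
$$v=\chi(x_n)\big(g\,e^{-\mu kx_n}+w\,x_ne^{-\mu x_n}\big),$$
where $\chi$ is a cut-off in a collar, equal to $1$ near $Y$. Then
$$a\gamma_0v=\varphi_1\psi,\qquad a\gamma_1v+D\gamma_0v=-(\varphi_0-L^*)\psi.$$
So the right-hand side of (3.2) equals $-\langle Tu,\psi\rangle$, which vanishes for $u\in\mathcal D(A_T)$. By duality,
$$\mu^2\|v\|_q\le C\|(A^*+\mu^2)v\|_q.$$
Because $ak^2=1$, the terms of size $\mu^2g$ in $(A^*+\mu^2)v$ cancel up to $O(\mu^2x_n|g|)$. Direct computation gives
$$\mu^{1/q}\|(A^*+\mu^2)v\|_q\le C\mu\big(\|g\|_q+\|\nabla g\|_{(2)}+\|w\|_{(2)}\big),$$
$$\mu^{1/q}\|v\|_q\ge c\|g\|_q-C\mu^{-1}\|w\|_q.$$
Combining these inequalities and absorbing $C\|g\|_q$ yields (5.1).

**Step 2: Slowly varying data.** Let $j_t$ be the Jacobian of $\Phi_t^{-1}$. Then
$$E_\rho^*h=\mathbb E\int_0^\sigma e^{-\omega t}j_t\,(e^{-\rho m_t}h)\circ\Phi_t^{-1}\,dt.\tag{5.2}$$
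Suppose that $h>0$ is smooth and
$$|\nabla^lh|\le C\mu^{l/2}h\qquad(l\le5).\tag{5.3}$$
Put $\psi=E_\mu^*h$. By (2.2),
$$|\nabla^l\psi|\le C\mu^{l/2}E^*_{\mu/2}h,\qquad|\nabla^l\varphi|\le C\mu^{l/2}(\varphi+\mu^{-1}).$$
Since $\|\mu\varphi E_{\mu/2}^*\|_{\mathcal L(L_q)}=2\mathcal N_p(\mu/2)$, it follows that
$$\|\nabla(\varphi\psi)\|_{(2)}\le C\mu^{-1/2}\big(1+\mathcal N_p(\mu/2)\big)\|h\|_q.$$
The transpose of (2.3) gives
$$(\mu\varphi+\varphi_0-L^*)\psi=h-(E'_\mu)^*h+(\varphi_0-\omega)\psi.$$
The same derivative bounds show that this is $O(\|h\|_q)$ in the norm $\|\cdot\|_{(2)}$. Thus (5.1) implies
$$\|\mu\varphi E_\mu^*h\|_q\le C\big(1+\mu^{-1/2}\mathcal N_p(\mu/2)\big)\|h\|_q.\tag{5.4}$$

**Step 3: Arbitrary data.** Embed $Y$ in a Euclidean space. For $0\le h\in L_q(Y)$, $h\neq0$, define
$$h^\#(y)=\Big(\int_Y\mu^{(n-1)/2}(1+\mu|y-y'|^2)^{-n}h(y')^q\,dy'\Big)^{1/q}.$$
Then $h^\#$ satisfies (5.3) with a uniform constant, and $\|h^\#\|_q\le C\|h\|_q$.

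Let $y'$ lie in the ball $B_y$ of radius $\mu^{-1/2}$ about $y$. As $\varphi^{1/2}$ and $m_t^{1/2}$ are Lipschitz,
$$\varphi(y')\le2\varphi(y)+C/\mu,\qquad m_t(\Phi_t^{-1}y)\le2m_t(\Phi_t^{-1}y')+C/\mu.$$
The $L_q$-average of $h\circ\Phi_t^{-1}$ over $B_y$ is at most $Ch^\#(\Phi_t^{-1}y)$. Minkowski's inequality in (5.2) therefore gives
$$\Big(\frac1{|B_y|}\int_{B_y}|2\mu\varphi E^*_{2\mu}h|^q\Big)^{1/q}\le C(\mu\varphi(y)+1)\,E_\mu^*h^\#(y).$$
Take the $L_q$-norm in $y$ and apply (5.4) to $h^\#$. We obtain
$$\mathcal N_p(2\mu)\le C+C\mu^{-1/2}\mathcal N_p(\mu/2)$$
for all large $\mu$. Since $\mathcal N_p$ is locally bounded, it is bounded. By Lemma 2.1, $(S_p)$ holds. The proof of Theorem 1.2 is complete. ∎

## 6. The Finite Type Condition

### Sufficiency

We use Norris' lemma in the following form; see [15] and [16, Lemma 2.3.2]. Let $\Xi$ be an Itô process on $[0,1]$ with $d\Xi=\Xi_0\,dt+\sum_{j\ge1}\Xi_j\,dW^j$. Suppose that $\Xi_0$ is itself an Itô process. Suppose also that the suprema of all $|\Xi_j|$, and of the coefficients of $\Xi_0$, have finite moments of all orders. Then, for every $l$ and $0<\varepsilon<1$,
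$$\mathbb P\Big(\int_0^1\Xi^2<\varepsilon^{18},\ \int_0^1\sum_{j\ge0}\Xi_j^2\ge\varepsilon\Big)\le C_l\varepsilon^l,\tag{6.1}$$
where $C_l$ depends only on $l$ and these moments.

*Proof of Theorem 1.3.* Let $\xi_t$ be the diffusion generated by $\tilde L$ and started at $y$. Put $\tilde m_t=\int_0^t\varphi_1(\xi_{t'})\,dt'$. We claim that
$$\mathbb Ee^{-\rho\tilde m_t}\le C(1+\rho t\varphi_1(y))^{-2},\qquad0<t\le1.\tag{6.2}$$
Given this, the Feynman–Kac formula yields
$$\rho\varphi_1(y)\,\big((H_\rho^*)^{-1}1\big)(y)\le\rho\varphi_1(y)\int_0^\infty e^{-t}\,\mathbb Ee^{-\rho\tilde m_{\min(t,1)}}\,dt\le C.$$
So $\rho H_\rho^{-1}\varphi_1$ is uniformly bounded on $L_1(Y)$. It is a contraction on $L_\infty(Y)$, and interpolation and Lemma 2.1 give $(S_p)$.

To prove (6.2), we may assume $\varphi_1(y)>0$. Let $D_0=\tilde L$ and $D_j=V_j$ for $j\ge1$. For a word $I=(j_1,\dots,j_l)$ put $g_I=D_{j_1}\cdots D_{j_l}\varphi_1$, and let $|I|$ be its length with zeros counted twice.

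An ideal is invariant under $V_0,\dots,V_r$ if and only if it is invariant under $V_1,\dots,V_r$ and the drift of $\tilde L$. Hence the $g_I$ generate $\mathcal I$. By assumption there is $k$ such that
$$|g_I|\le C_I\sum_{|J|\le k}|g_J|\quad\text{for all }I.$$
Define
$$d=\max_{|J|\le k}t^{|J|/2}|g_J(y)|\ge\varphi_1(y),\qquad\Xi_I(u)=d^{-1}t^{|I|/2}g_I(\xi_{tu}),\quad0\le u\le1.$$
With rescaled Brownian motions,
$$d\Xi_I=\Xi_{0I}\,du+\sum_{j\ge1}\Xi_{jI}\,dW^j.$$
Since $t\le1$, we have $|\Xi_I|\le C_I\sum_{|J|\le k}|\Xi_J|$ for all $I$. Also $|\Xi_J(0)|\le1$ for $|J|\le k$. The Burkholder and Gronwall inequalities and Kolmogorov's criterion now bound all moments of $\|\Xi_I\|_{C^{1/3}}$, uniformly in $y$ and $t$.

For one word $I$ with $|I|\le k$ we have $|\Xi_I(0)|=1$. By Hölder continuity, all negative moments of $\int_0^1\Xi_I^2$ are then uniformly bounded. By (6.1), this property passes from a word $jJ$ to the word $J$. After at most $k$ steps it holds for the empty word. As $\Xi_\emptyset\ge0$,
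$$\tilde m_t=t\,d\int_0^1\Xi_\emptyset\ge t\varphi_1(y)\,\frac{\int_0^1\Xi_\emptyset^2}{\sup\Xi_\emptyset}.$$
The quotient has a uniformly bounded moment of order $-2$, and (6.2) follows.

It remains to check the three cases. For finite type $\mathcal I=C^\infty(Y)$, and for $L=0$ the ideal is generated by $\varphi_1$. In the analytic case the rings of germs are Noetherian. So near each point the derivatives of $\varphi_1$ up to some order generate an ideal invariant under the $V_j$. Compactness and a partition of unity finish the proof. ∎

### Necessity

*Proof of Theorem 1.4.* The first assertion follows from Theorems 1.2 and 1.3. For the second, Section 5 shows that it suffices to derive a contradiction from $(S_p)$ and $Z\ne\emptyset$.

**Case (a).** Follow the integral curve through a point of $Z$ forward for as long as $\varphi_1$ vanishes on it. This takes a finite time, as noted in the proof of Theorem 1.5. At the endpoint $V_0\neq0$, and we choose coordinates $(t,z)$ centred there with $V_0=\partial_t$. Then $f(t)=\varphi_1(t,0)$ is flat at $0$, and $F(t)=\int_0^tf>0$ for $t>0$.

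Insert $\psi(t)\chi(z/\delta)$ in $(S_p)$ and let $\delta\to0$. For $\psi$ supported near $0$ we obtain
$$\|\rho f\psi\|_q\le C\big(\|\psi'+\rho f\psi\|_q+\|\psi\|_q\big).\tag{6.3}$$
Suppose that $\varepsilon\le t_1<t_2\le2\varepsilon$ and $F(t_2)=2F(t_1)$. Take $\rho=1/F(t_1)$ and $\psi=\chi_0(t/\varepsilon)e^{-\rho F}$, where $\chi_0\in C_c^\infty(0,3)$ equals $1$ on $[1,2]$. The right-hand side of (6.3) is $O(\varepsilon^{-1/p})$. By Hölder's inequality,
$$e^{-1}-e^{-2}=\int_{t_1}^{t_2}\rho f\psi\,dt\le C\Big(\frac{t_2-t_1}\varepsilon\Big)^{1/p}.$$
So $F$ can double only a bounded number of times on $[\varepsilon,2\varepsilon]$. This means $F(2\varepsilon)\le CF(\varepsilon)$ for all small $\varepsilon$. Hence $F(\varepsilon)\ge c\varepsilon^l$ for some $l$, which contradicts flatness.

**Case (b).** Now $Z$ is the set of zeros of infinite order of $\varphi_1$. We work on the component of $Y$ containing a point $y_0\in Z$. By Lemma 2.1 we may assume $q\le2$. Put
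$$H=H_0^*,\qquad u_\rho=(H+\rho\varphi_1)^{-1}1,\qquad\Omega(\rho)=\max u_\rho.$$
The functions $u_\rho$ are positive and decrease in $\rho$. Since $Hu_\rho\le1$, the local maximum principle [9, Theorem 9.20] gives, for small $\delta$,
$$u_\rho(y)\le\frac C{|B(y,\delta)|}\int_{B(y,\delta)}u_\rho+C\delta^2.\tag{6.4}$$

*We first show that $\Omega(\rho)\to0$.* Otherwise $u=\lim u_\rho$ is nonzero by (6.4). By (2.5), $\rho\varphi_1u_\rho$ is bounded in $L_q$. Hence $u\in H^2_q$ and $\varphi_1u=0$. It follows that $Hu=1$ almost everywhere on $\{u>0\}$. On $\{u=0\}$ we have $Hu=0$ almost everywhere, because $u\in H_q^2$. Thus $u=H^{-1}1_{\{u>0\}}$ is strictly positive. This forces $\varphi_1\equiv0$ on the component, which is excluded.

*Next we rescale.* For any $l$, compare $u_\rho$ with $c_l\varepsilon^2\chi((y-y_0)/\varepsilon)$, where $\rho=\varepsilon^{-l}$ and $\chi$ is a bump function. By flatness this is a subsolution, so $\Omega(\rho)\ge c_l\rho^{-2/l}$. Therefore there are $\rho_k\to\infty$ with
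$$\Omega(2^{k^2}\rho_k)\ge\Omega(\rho_k)/2.$$
Let $\varepsilon_k=\Omega(\rho_k)^{1/2}$, and let $y_k$ be a maximum point of $u_{2^{k^2}\rho_k}$. Passing to a subsequence, we may assume that $y_k$ converges. In a chart around the limit set
$$v_{k,j}(z)=\varepsilon_k^{-2}u_{2^{jk}\rho_k}(y_k+\varepsilon_kz),\qquad0\le j\le k.$$
These functions take values in $[0,1]$, decrease in $j$, and are at least $1/2$ at $z=0$. So for some $j<k$ the pair $v_k=v_{k,j}$, $v_k'=v_{k,j+1}$ satisfies
$$\int e^{-|z|}(v_k-v'_k)\,dz\le C/k.$$
The rescaled equations are
$$(H^{(k)}+Q_k)v_k=1,\qquad(H^{(k)}+2^kQ_k)v'_k=1.$$
Here $Q_k\ge0$, and $H^{(k)}$ converges to a homogeneous elliptic operator $H^{(\infty)}$ with constant coefficients.

By Caccioppoli's inequality, $\nabla v_k$ and $\nabla v_k'$ are locally bounded in $L_2$, hence in $L_q$. Apply the rescaled estimate (2.5) to $v_k$ and $v_k'$ multiplied by cut-offs. It shows that $Q_kv_k$ and $2^kQ_kv_k'$ are locally bounded in $L_q$. Consequently $v_k$ and $v'_k$ are locally bounded in $H^2_q$.

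Along a subsequence both converge almost everywhere to the same $v\in H^2_{q,\mathrm{loc}}(\mathbb R^{n-1})$, and $Q_kv'_k\to0$ almost everywhere. We have $0\le v\le1$, and $v\not\equiv0$ by (6.4). On $\{v>0\}$ it follows that $Q_kv_k\to0$ almost everywhere, hence weakly in $L_{q,\mathrm{loc}}$. As before, $H^{(\infty)}v=1_{\{v>0\}}$.

Thus $v$ is a nonzero, nonnegative supersolution, so it is positive. Then $H^{(\infty)}v=1$ on $\mathbb R^{n-1}$. Testing with $\chi(z/R)$ and letting $R\to\infty$ shows that this is impossible for bounded $v$. ∎

### Two examples

**Example 6.1 (Every threshold in $p$ occurs).** Let $Y$ consist of two-dimensional tori with coordinates $(t,z)$, and let $L=\partial_t$. For $0<\alpha<1$ put
$$\varphi_1=\sum_k\varepsilon_k\chi_k(z)g_k(t),\qquad g_k(t)=(\sin^2t+k^{-2})^{-\alpha/2}.$$
The $\chi_k$ are nonnegative bump functions with disjoint supports, and $\varepsilon_k>0$ decreases so fast that $\varphi_1$ is smooth. Then $(S_p)$ holds if and only if $p>1/(1-\alpha)$, that is, $\alpha q<1$.

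Indeed, if $\alpha q<1$, the $g_k$ satisfy a uniform reverse Hölder inequality with some exponent $\tilde q>q$. On each line $z=\text{const}$, the operator (2.4) applied to $h$ is bounded by
$$\sup_{0<\delta\le1}\frac{\int_t^{t+\delta}g_k|h|}{\int_t^{t+\delta}g_k}\le C\big(\mathcal M|h|^{\tilde p}\big)^{1/\tilde p}(t).$$
Here $\mathcal M$ is the Hardy–Littlewood maximal operator in $t$, and $\tilde p<p$ is conjugate to $\tilde q$. So $\mathcal N_p$ is bounded.

Conversely, apply (6.3) with $\rho f=g_k$ and $\psi=\chi(t)\exp(-\int_0^tg_k)$. It shows that the $g_k$ are bounded in $L_q$ near $t=0$, which fails for $\alpha q\ge1$.

**Example 6.2 (Positivity of $\varphi_0$ on $Z$ is not enough).** On the unit circle take $\varphi_1=0$, $L=\sin y\,\partial_y$ and a constant $\varphi_0\in(0,1/p)$. Then $(S_p)$ is trivial. But $\phi=|\tan(y/2)|^{\varphi_0}$ lies in $L_p$ and solves $(\varphi_0-L)\phi=0$. So $K_\lambda\phi$ is an eigenfunction of $A_T$ on the disc for every large negative $\lambda$.

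## 7. The Porous Medium Equation

*Proof of Theorem 1.6.* We follow [12, Section 5]. Let $\mathbb X_0=L_p(X)$ and $\mathbb X_1=H^2_p(X)\cap\ker T$. For $u=v-v_0$ the problem becomes $\dot u+\mathcal A(u)u=\mathcal F(u)$, $u(0)=0$, where
$$\mathcal A(u)=-m(u+v_0)^{m-1}\Delta,$$
$$\mathcal F(u)=m(m-1)(u+v_0)^{m-2}|\nabla(u+v_0)|^2+m(u+v_0)^{m-1}\Delta v_0.$$
The trace space $(\mathbb X_0,\mathbb X_1)_{1-1/\ell,\ell}$ embeds into $B^{2-2/\ell}_{p,\ell}(X)\subset C^1(X)$. Since $v_0$ is strictly positive, $\mathcal A$ and $\mathcal F$ are Lipschitz near $0$ in the trace space, with values in $\mathcal L(\mathbb X_1,\mathbb X_0)$ and $\mathbb X_0$ respectively.

The operator $\mathcal A(0)$ has $C^1$ coefficients. By Theorems 1.2 and 1.3 it has maximal $L_\ell$-regularity with domain $\mathbb X_1$. These are the hypotheses of the theorem of Clément and Li [5], which provides a unique short time solution in $L_\ell(0,t_0;\mathbb X_1)\cap W^1_\ell(0,t_0;\mathbb X_0)$. ∎
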